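\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}[1]{\vec{C}_{#1}}

\begin{document}

\title{A short proof of the generalized Tur\'an theorem\\ for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\CC{k},\CC{\ell})$ be the largest number of directed $k$-cycles in an $n$-vertex oriented graph with no directed $\ell$-cycle. Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk found the order of growth of this function, as well as its asymptotics for $k\nmid\ell$ and large $\ell$. We give short proofs of both results. The asymptotics come from a single symmetrization argument that covers both extremal constructions and needs no regularity lemma. It works for all $\ell\geq 2(k-1)^2$, whereas one of the two cases previously required $\ell>33k^2$.
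\end{abstract}

\section{Introduction}

Tur\'an's theorem~\cite{turan} gives the largest number of edges in a graph without a clique of a prescribed size. Counting copies of a graph $H$ instead of edges, and forbidding an arbitrary graph $F$, leads to the \emph{generalized Tur\'an number} $\ex(n,H,F)$, studied systematically by Alon and Shikhelman~\cite{AS}. For two undirected cycles, its order of magnitude is known~\cite{GS}, while finding the leading constant was a long-standing problem already for pentagons in triangle-free graphs~\cite{grzesik,HHKNR}.

Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk~\cite{GJKKS} studied the corresponding function $\ex(n,\CC{k},\CC{\ell})$ for directed cycles in oriented graphs. For distinct $k,\ell\geq3$ they showed that it has order $n^{k-1}$ in the \emph{sparse setting} $k\mid\ell$, and order $n^k$ in the \emph{dense setting} $k\nmid\ell$. In the sparse setting, the leading constant for $k=3$ was recently determined by Li and Wang~\cite{LW}. The main result of~\cite{GJKKS} gives the leading constant in the dense setting for every $k$ and all large~$\ell$. Let $d$ be the least divisor of $k$ such that $d\geq3$ and $d\nmid\ell$. If $k$ is even, $\ell$ is odd and $d\geq5$, then a randomly oriented balanced complete bipartite graph is asymptotically optimal. In all other cases a balanced blow-up of $\CC{d}$ is.

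The proof in~\cite{GJKKS}, which is the only one we know of, starts with the regularity lemma and then treats the two constructions separately. For the blow-up, it combines the weighting method of Kr\'al', Norin and Volec~\cite{KNV} with an analysis of three cases. For the random construction, it first shows that an extremal graph may be taken bipartite. This step uses Brauer's bound for the coin problem, the exclusion of odd cycles of length up to $23$, an inequality for the number of directed paths, a minimum degree estimate and the Andr\'asfai--Erd\H{o}s--S\'os theorem. An eigenvalue computation then finishes the proof.

Of these tools we keep only the eigenvalue computation, in a shortened form. Our starting point is that after symmetrization \emph{every two vertices lie on a common directed $k$-cycle}. The period of such a graph is determined by the closed walks of length less than $2k$ through a single vertex. If the period divided $\ell$, these walks could be joined into a closed walk of length $\ell$. So the graph winds around a cycle whose length divides $k$ but not $\ell$. The AM--GM inequality finishes the proof unless this length is $2$, and then the graph is bipartite.

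The individual techniques are known. Symmetrization goes back to Zykov~\cite{zykov} and to Motzkin and Straus~\cite{MS}. The form that covers all pairs of vertices is due to Frankl and R\"odl~\cite{FR}, and its use for Tur\'an densities to Sidorenko (see~\cite[Section~3]{keevash}). It appears in~\cite{GJKKS} as well, for $k=5$ and $\ell\in\{7,8\}$. The partition of a digraph according to its period is classical~\cite[Chapter~3]{BR}. Our contribution is to observe that these two ideas together replace the whole structural part of the general proof.

In Section~\ref{sec:order} we obtain the order of magnitude by a greedy argument with no case distinction. Section~\ref{sec:dense} contains the proof of the main theorem, and in Section~\ref{sec:directed} we note that the same proof gives its analog for directed graphs. The results of~\cite{GJKKS} on particular small pairs $(k,\ell)$ are not revisited.

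\subsection{Preliminaries}

Until Section~\ref{sec:directed}, a \emph{graph} is an oriented graph, so it has no loops and no two opposite arcs. Paths, cycles and walks are always directed, and $\CC{k}$ is the cycle of length $k$. A \emph{closed walk of length $m$} is a sequence $(v_1,\ldots,v_m)$ of vertices, possibly with repetitions, such that $v_1v_2,\ldots,v_{m-1}v_m,v_mv_1$ are arcs. The integers $k$ and $\ell$ are fixed in all asymptotic notation.

We write $N(G)$ for the number of copies of $\CC{k}$ in $G$, and $W(G)$ for the number of closed walks of length $k$. If $G$ has $n$ vertices and adjacency matrix $M$, then
\begin{equation}\label{eq:walks}
kN(G)\leq W(G)=\tr M^k\leq kN(G)+k^2n^{k-1}.
\end{equation}

A \emph{blow-up} of $G$ replaces each vertex by an independent set, called a \emph{blob}, and each arc $uv$ by all arcs from the blob of $u$ to the blob of $v$. It is \emph{balanced} if the blob sizes differ by at most one. We call $G$ \emph{$p$-cyclic} if there is a map $f\colon V(G)\to\mathbb{Z}_p$ with $f(v)=f(u)+1$ for every arc $uv$. Thus $2$-cyclic means bipartite. A blow-up of a $p$-cyclic graph is $p$-cyclic, and all cycle lengths in a $p$-cyclic graph are multiples of $p$.

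\begin{obs}\label{obs:amgm}
If $p\mid k$ and $G$ is a $p$-cyclic graph on $n$ vertices, then $W(G)\leq n^k/p^{k-1}$.
\end{obs}

\begin{proof}
Let $n_i=|f^{-1}(i)|$. The value of $f$ at the first vertex of a walk determines its values at all the others. Hence $W(G)\leq p\,(n_0n_1\cdots n_{p-1})^{k/p}\leq p\,(n/p)^k$ by the AM--GM inequality.
\end{proof}

We use two textbook facts~\cite[Theorems~2.3.1 and~8.3.1]{HJ} about an $n\times n$ matrix $M$ with eigenvalues $\lambda_1,\ldots,\lambda_n$, listed with multiplicity. By Schur's triangularization theorem, $\mathbb{C}^n$ has an orthonormal basis $u_1,\ldots,u_n$ with $\lambda_j=u_j^*Mu_j$. By the Perron--Frobenius theorem, if $M$ has non-negative entries, then $\max_j|\lambda_j|$ is an eigenvalue of $M$.

\section{Order of magnitude}\label{sec:order}

We begin with \cite[Theorem~4]{GJKKS}. The constructions are taken from that paper. The upper bound extends to all $k$ a detour used there for triangles.

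\begin{theorem}\label{thm:order}
For distinct integers $k,\ell\geq3$, the function $\ex(n,\CC{k},\CC{\ell})$ is $\Theta(n^k)$ when $k\nmid\ell$, and $\Theta(n^{k-1})$ when $k\mid\ell$.
\end{theorem}

\begin{proof}
A balanced blow-up of $\CC{k}$ and the trivial bound $N(G)\leq n^k$ settle the case $k\nmid\ell$. If one blob is a single vertex and the others are balanced, then all cycles have length $k$ and there are $\Theta(n^{k-1})$ of them. So it suffices to show that if $k\mid\ell$, then every $n$-vertex graph $G$ with $N(G)\geq\ell n^{k-1}$ contains $\CC{\ell}$.

Start with the family $\mathcal F$ of all copies of $\CC{k}$ in $G$. While some path on $k-1$ vertices lies in at least one but fewer than $\ell$ members of $\mathcal F$, discard these members. Each path is used at most once, so $\mathcal F$ remains non-empty. At the end, any vertex of any member can be replaced, so that the result is again a member, by a vertex outside any prescribed set of size less than $\ell$.

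We show by induction that for $1\leq t\leq\ell/k$ there is a cycle of length $tk$ each of whose arcs lies in a member of $\mathcal F$. For $t=1$ take any member. Given such a cycle $C$ of length $tk\leq\ell-k$, take an arc $x_1x_2$ of $C$ and a member $x_1x_2x_3\ldots x_k$. We choose distinct vertices $y_1,\ldots,y_k$ outside $C$, each time avoiding at most $tk+k-1<\ell$ vertices. First replace $x_3,\ldots,x_k$ one at a time to get a member $D=x_1x_2y_3\ldots y_k$. Next replace $x_2$ in $D$ by $y_2$ and, separately, replace $x_1$ in $D$ by $y_1$. The two resulting members together contain the path $x_1y_2y_3\ldots y_ky_1x_2$. Substituting it for the arc $x_1x_2$ makes $C$ longer by $k$.
\end{proof}

\section{The dense setting}\label{sec:dense}

We now turn to the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $k\geq3$, $\ell\geq2(k-1)^2$ and $k\nmid\ell$. Let $d$ be the least divisor of $k$ such that $d\geq3$ and $d\nmid\ell$.
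\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $k$ is odd, or $\ell$ is even, or $d\leq4$, then $\ex(n,\CC{k},\CC{\ell})=\frac nk\left(\frac nd\right)^{k-1}+o(n^k)$.
\item If $k$ is even, $\ell$ is odd and $d\geq5$, then $\ex(n,\CC{k},\CC{\ell})=\frac2k\left(\frac n4\right)^k+o(n^k)$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~8]{GJKKS}. For odd $\ell$, the condition $d\geq5$ says that $4\nmid k$, and that $3\nmid k$ or $3\mid\ell$. So part (b) is \cite[Theorem~11]{GJKKS}, with a weaker assumption on $\ell$.

We derive the theorem from three lemmas. The first is a routine reduction from cycles to closed walks, the second is the key step, and the third deals with bipartite graphs.

\begin{lemma}\label{lem:walks}
Let $k,\ell\geq3$ and $\gamma>0$. If $N(H)\leq\gamma|V(H)|^k$ for every graph $H$ with no closed walk of length $\ell$, then $\ex(n,\CC{k},\CC{\ell})\leq\gamma n^k+o(n^k)$.
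\end{lemma}

\begin{lemma}\label{lem:cyclic}
Let $k\geq3$ and $\ell\geq2(k-1)^2$. Let $G$ be an $n$-vertex graph with $N(G)>0$ and no closed walk of length $\ell$. Then for some $p$ with $p\mid k$ and $p\nmid\ell$ there is an $n$-vertex $p$-cyclic graph $G'$ with $N(G')\geq N(G)$.
\end{lemma}

\begin{lemma}\label{lem:bip}
Let $k\geq4$ be even and let $G$ be a bipartite graph on $n$ vertices. Then $W(G)\leq2(n/4)^k$ if $4\nmid k$, and $W(G)\leq4(n/4)^k$ if $4\mid k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are given by the constructions of~\cite{GJKKS}. A balanced blow-up of $\CC{d}$ contains no $\CC{\ell}$ and has $d(n/d)^k+O(n^{k-1})$ closed walks of length $k$. In case (b), orient the edges of a balanced complete bipartite graph independently and uniformly at random. There is no $\CC{\ell}$, and each of the $2(n/2)^k+O(n^{k-1})$ sequences of $k$ distinct vertices alternating between the two sides is a closed walk with probability $2^{-k}$. Both lower bounds now follow from~\eqref{eq:walks}.

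For the upper bounds, by Lemmas~\ref{lem:walks} and~\ref{lem:cyclic} and~\eqref{eq:walks}, it suffices to consider an $n$-vertex $p$-cyclic graph $G$ with $p\mid k$ and $p\nmid\ell$, and to prove that $W(G)\leq n^k/d^{k-1}$ in case (a) and $W(G)\leq2(n/4)^k$ in case (b). Note that $p\neq1$.

If $p\geq3$, then $p\geq d$, and Observation~\ref{obs:amgm} gives $W(G)\leq n^k/d^{k-1}$. This is enough in case (b) too, since there $k\geq d\geq5$, and so $(d/4)^{k-1}\geq(5/4)^4>2$.

If $p=2$, then $k$ is even, $\ell$ is odd, and Lemma~\ref{lem:bip} applies. In case (a) we must have $d\leq4$, so $W(G)\leq n^k/4^{k-1}\leq n^k/d^{k-1}$. In case (b) we have $4\nmid k$, so $W(G)\leq2(n/4)^k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walks}}

We use the standard method of cloning vertices and sampling; see~\cite{LL} for a recent use in hypergraphs.

\begin{proof}
Let $G$ be an $n$-vertex graph without $\CC{\ell}$, and let $X_1,X_2,\ldots$ be independent uniformly random vertices of $G$. For a sequence $s=(s_1,\ldots,s_\ell)$ of indices, let $q(s)$ be the probability that $X_s=(X_{s_1},\ldots,X_{s_\ell})$ is a closed walk. Every closed walk of length $\ell$ in $G$ repeats a vertex, so $q(s)\leq\ell^2/n$ if the indices are distinct.

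Suppose that an index $i$ is repeated in $s$, and form $s'$ by changing one occurrence of $i$ to an unused index $j$. We claim that $q(s')\geq q(s)^2$. We may assume that $q(s)>0$, so that no two cyclically consecutive entries of $s$ are equal. Given all variables except $X_i$ and $X_j$, let $S$ be the set of values of $X_i$ for which $X_s$ is a closed walk. If $X_i,X_j\in S$, then $X_{s'}$ is a closed walk. Therefore
\[
q(s')\geq\mathbb{E}\bigl[(|S|/n)^2\bigr]\geq\bigl(\mathbb{E}[|S|/n]\bigr)^2=q(s)^2 .
\]
Fewer than $\ell$ such changes make all indices distinct, so $q(s)^{2^\ell}\leq\ell^2/n$ for every $s$.

Fix $m\geq k$, and let $H$ be the graph on $\{1,\ldots,m\}$ in which $ij$ is an arc when $X_iX_j$ is an arc of $G$. By the union bound over $m^\ell$ sequences, $H$ has a closed walk of length $\ell$ with probability $o(1)$ as $n\to\infty$. On the other hand, by~\eqref{eq:walks}, each possible $k$-cycle on $\{1,\ldots,m\}$ is present in $H$ with probability at least $kN(G)/n^k$. Since always $N(H)\leq m^k$, we get
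\[
m(m-1)\cdots(m-k+1)\,\frac{N(G)}{n^k}\leq\mathbb{E}[N(H)]\leq\gamma m^k+o(1).
\]
The lemma follows by letting $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cyclic}}

\begin{proof}
For a vector $x=(x_v)_{v\in V(G)}$ of non-negative integers with sum $n$, let
\[
P(x)=\sum_{C}\ \prod_{v\in V(C)}x_v,
\]
where $C$ runs over the copies of $\CC{k}$ in $G$. Choose $x$ maximizing $P$ and, subject to this, with the smallest support. Let $H$ be the subgraph of $G$ induced by the support, and let $G'$ be the blow-up of $H$ with blob sizes $x_v$. Then $G'$ has $n$ vertices and
\[
N(G')\geq P(x)\geq P(1,\ldots,1)=N(G)>0.
\]
In particular, $H$ has at least $k$ vertices. It remains to show that $H$ is $p$-cyclic for a suitable $p$.

\begin{clm}\label{clm:pairs}
Every two vertices of $H$ lie on a common copy of $\CC{k}$ in $H$.
\end{clm}

\begin{proof}
Suppose that $u$ and $v$ do not. Once the other coordinates of $x$ are fixed, $P$ has no term $x_ux_v$, so it is an affine function of $(x_u,x_v)$. Replacing this pair by the better of $(x_u+x_v,0)$ and $(0,x_u+x_v)$ shrinks the support without decreasing $P$, a contradiction.
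\end{proof}

Fix a vertex $z$ of $H$. Let $L\subseteq\{1,\ldots,2k-1\}$ consist of those numbers that are lengths of closed walks in $H$ starting at $z$, and put $p=\gcd L$. By Claim~\ref{clm:pairs} we have $k\in L$, so $p\mid k$.

The claim also gives, for each vertex $v\neq z$ of $H$, a path from $z$ to $v$ and a path from $v$ to $z$ whose lengths $f(v),g(v)\leq k-1$ add up to $k$. Put $f(z)=g(z)=0$. Each arc $uv$ of $H$ lies on a closed walk from $z$ of length $f(u)+1+g(v)\leq2k-1$. Thus $p$ divides both $f(u)+1+g(v)$ and $f(v)+g(v)$. It follows that $f(v)\equiv f(u)+1\pmod p$, so $H$ is $p$-cyclic.

Finally, suppose that $p\mid\ell$. Then $\ell$ is an integer combination of elements of $L$. Reducing the coefficients modulo $k$, we obtain
\[
\ell\equiv a_1+\cdots+a_r\pmod k
\]
for some $a_1,\ldots,a_r\in L$, not necessarily distinct. Take $r\geq0$ as small as possible. The $r+1$ partial sums $0,\,a_1,\,a_1+a_2,\ldots$ are distinct modulo $k$, as otherwise a block of terms could be deleted. Hence $r\leq k-1$ and
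\[
a_1+\cdots+a_r\leq(k-1)(2k-1)=2(k-1)^2+k-1<\ell+k.
\]
Consequently $\ell=a_1+\cdots+a_r+tk$ for an integer $t\geq0$. Joining at $z$ closed walks of lengths $a_1,\ldots,a_r$ and $t$ closed walks of length $k$ gives a closed walk of length $\ell$ in $G$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bip}}

The plan, which is to bound the real parts of the eigenvalues and to treat the largest eigenvalue separately, is that of \cite[Lemma~13]{GJKKS}. It originates in the work of Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} on tournaments, where Schur's theorem has also been applied by Fang and Huang~\cite{FH}. The version below needs neither Ky Fan's inequality nor a trigonometric estimate, and it covers all even $k$.

\begin{proof}
Adding arcs does not decrease $W(G)$, so we may assume that every two vertices on different sides are adjacent. The adjacency matrix then satisfies $M+M^T=ab^T+ba^T$, where $a$ and $b$ are the indicator vectors of the sides. Write its eigenvalues as $\lambda_j=\alpha_j+i\beta_j=u_j^*Mu_j$, with $\alpha_j,\beta_j$ real and $u_1,\ldots,u_n$ an orthonormal basis. Then
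\[
2|\alpha_j|=|u_j^*(M+M^T)u_j|\leq2\,|a^Tu_j|\,|b^Tu_j|\leq|a^Tu_j|^2+|b^Tu_j|^2 .
\]
The right-hand sides add up to $\|a\|^2+\|b\|^2=n$, so $\sum_j|\alpha_j|\leq n/2$.

Let $\rho=\max_j|\lambda_j|$, which we may assume to be positive. It is an eigenvalue, and changing the sign of its eigenvector on one side of $G$ shows that $-\rho$ is one too. Say $\lambda_1=\rho$ and $\lambda_2=-\rho$. Putting $\sigma=\frac12\sum_{j\geq3}|\alpha_j|$, we have $\rho+\sigma\leq n/4$.

Both $\lambda_j$ and $i\beta_j$ have modulus at most $\rho$, so factoring the difference of $k$-th powers gives $|\lambda_j^k-(i\beta_j)^k|\leq k\rho^{k-1}|\alpha_j|$. We apply this for $j\geq3$. As $W(G)=\sum_j\lambda_j^k$ and each $(i\beta_j)^k$ is real,
\begin{equation}\label{eq:trace}
W(G)-\sum_j(i\beta_j)^k\leq2\rho^k+2k\rho^{k-1}\sigma\leq2(\rho+\sigma)^k\leq2\left(\frac n4\right)^k.
\end{equation}
If $4\nmid k$, then $(i\beta_j)^k\leq0$ and we are done. Let $4\mid k$. Since $G$ has no opposite arcs, $\sum_j(\alpha_j^2-\beta_j^2)=\re\tr M^2=0$. Therefore
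\[
\sum_j(i\beta_j)^k\leq\rho^{k-2}\sum_j\beta_j^2=\rho^{k-2}\sum_j\alpha_j^2\leq\rho^{k-1}\,\frac n2\leq2\left(\frac n4\right)^k,
\]
and \eqref{eq:trace} gives $W(G)\leq4(n/4)^k$.
\end{proof}

\section{Directed graphs}\label{sec:directed}

Now allow opposite arcs, but still no loops. The proofs of Observation~\ref{obs:amgm}, Theorem~\ref{thm:order} and Lemmas~\ref{lem:walks} and~\ref{lem:cyclic} remain valid word for word. This gives the directed version of the main theorem, also due to~\cite{GJKKS}, without any use of eigenvalues.

\begin{theorem}
Suppose that $k\geq3$, $\ell\geq2(k-1)^2$ and $k\nmid\ell$, and let $d$ be the least positive divisor of $k$ with $d\nmid\ell$. Among directed graphs $G$ on $n$ vertices without $\CC{\ell}$, the largest value of $N(G)$ is $\frac nk\left(\frac nd\right)^{k-1}+o(n^k)$.
\end{theorem}

\begin{proof}
A balanced blow-up of $\CC{d}$ attains this value, where $\CC{2}$ is a pair of opposite arcs. The integer $p$ in Lemma~\ref{lem:cyclic} is at least $d$, so the upper bound follows from~\eqref{eq:walks}, Observation~\ref{obs:amgm} and Lemma~\ref{lem:walks}.
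\end{proof}

\section{Concluding remarks}

\paragraph{The bound on $\ell$.}
For prime $k\geq5$, the threshold $2(k-1)^2$ in Theorem~\ref{thm:main} is optimal up to a factor of $4$. To see this, we extend the construction given in~\cite{GJKKS} for $(k,\ell)=(5,7)$. For $n$ divisible by $4k$, take a blow-up of $\CC{k-1}$ with two blobs of size $\frac{3n}{2k}$ and $k-3$ blobs of size $\frac nk$. Split each large blob into halves and add all arcs from the first half to the second. This graph has
\[
2\left(\frac{3n}{4k}\right)^2\frac{3n}{2k}\left(\frac nk\right)^{k-3}=\frac{27}{16}\left(\frac nk\right)^k
\]
copies of $\CC{k}$. A cycle that goes around it $t$ times has length between $t(k-1)$ and $t(k+1)$. Put $\ell=\frac12(k-1)^2-1$. The length is at most $\ell-1$ if $t\leq\frac{k-3}2$, and at least $\ell+1$ if $t\geq\frac{k-1}2$, so there is no $\CC{\ell}$. However, $2\ell\equiv-1\pmod k$, so $k\nmid\ell$ and $d=k$, and the formula in Theorem~\ref{thm:main} would give only $(n/k)^k+o(n^k)$.

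\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and C.~Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{BR} R.~A. Brualdi and H.~J. Ryser. \emph{Combinatorial Matrix Theory}. Cambridge University Press, 1991.

\bibitem{FH} Y.~Fang and H.~Huang. Maximizing directed cycles in tournaments. arXiv:2608.06238, 2026.

\bibitem{FR} P.~Frankl and V.~R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem{GS} L.~Gishboliner and A.~Shapira. A generalized Tur\'an problem and its applications. \emph{Int. Math. Res. Not.}, 2020(11):3417--3452, 2020.

\bibitem{grzesik} A.~Grzesik. On the maximum number of five-cycles in a triangle-free graph. \emph{J. Combin. Theory Ser. B}, 102:1061--1066, 2012.

\bibitem{GJKKS} A.~Grzesik, J.~Jaworska, B.~Kielak, P.~Kuc and T.~\'Slusarczyk. Generalized Tur\'an problem for directed cycles. arXiv:2505.22189, 2025.

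\bibitem{GKLV} A.~Grzesik, D.~Kr\'al', L.~M. Lov\'asz and J.~Volec. Cycles of a given length in tournaments. \emph{J. Combin. Theory Ser. B}, 158:117--145, 2023.

\bibitem{HHKNR} H.~Hatami, J.~Hladk\'y, D.~Kr\'al', S.~Norine and A.~Razborov. On the number of pentagons in triangle-free graphs. \emph{J. Combin. Theory Ser. A}, 120:722--732, 2013.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem{keevash} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}. Cambridge University Press, 2011.

\bibitem{KNV} D.~Kr\'al', S.~Norin and J.~Volec. A bound on the inducibility of cycles. \emph{J. Combin. Theory Ser. A}, 161:359--363, 2019.

\bibitem{LL} H.~Li and X.~Liu. Turing universality, computability, and incompleteness in hypergraph Tur\'an theory. arXiv:2609.04295, 2026.

\bibitem{LW} S.~Li and M.~Wang. Directed triangles in oriented graphs without a directed cycle of length $3t$. arXiv:2611.22104, 2026.

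\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{turan} P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\bibitem{zykov} A.~A. Zykov. On some properties of linear complexes (in Russian). \emph{Mat. Sbornik}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
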